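\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bt}{\beta_1^{(2)}}
\renewcommand{\d}{{\rm d}}

\begin{document}

\title{A short proof of Osin's theorem on groups with positive first $\ell^2$-Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Osin proved that a finitely presented group is acylindrically hyperbolic if it has an infinite cyclic quotient and its first $\ell^2$-Betti number is non-zero. We give a simpler proof, in which one dimension count in a finite index subgroup produces a WPD element for an action on a tree. It uses neither the Peterson--Thom theorem on $s$-normal subgroups nor the Minasyan--Osin theorem on HNN-extensions.
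\end{abstract}

\section{Introduction}

A group is called \emph{acylindrically hyperbolic} if it is not virtually cyclic and acts acylindrically, with unbounded orbits, on some hyperbolic space \cite{Osi16}. The following result of Osin \cite[Theorem 1.1]{Osi15} derives this geometric property from an analytic one, the positivity of the first $\ell^2$-Betti number $\bt$. The purpose of this note is to simplify its proof.

\begin{thm}[Osin]\label{main}
If a finitely presented group $G$ has an epimorphism to $\Z$ and satisfies $\bt(G)>0$, then $G$ is acylindrically hyperbolic.
\end{thm}

Among the applications given in \cite{Osi15} is the following.

\begin{cor}[Osin]\label{def}
A group defined by $k$ generators and at most $k-2$ relators is acylindrically hyperbolic.
\end{cor}

As far as we know, the only earlier proof of Theorem \ref{main} is that of \cite{Osi15}, which also appears in \cite{MOerr}. It writes $G$ as an HNN-extension of a finitely generated group $A$ with finitely generated associated subgroups, and then proceeds in three steps. First, the extension is shown to be non-ascending. Second, a theorem of Peterson and Thom \cite[Theorem 5.12]{PT}, whose proof relies on ergodic theory and $\ell^2$-Betti numbers of measured groupoids, shows that an associated subgroup has finite intersection with one of its conjugates. Third, a theorem of Minasyan and Osin \cite[Corollary 2.3]{MO} converts these two facts into acylindrical hyperbolicity, by constructing a loxodromic WPD element.

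We keep the splitting and replace the three steps with one observation. Let $t$ be the stable letter. The preimage of $n\Z$ in $G$ is generated by the elements
$$
t^iat^{n-i}\qquad (a\in A,\ 0\le i<n),
$$
and \emph{all of these are loxodromic on the Bass--Serre tree, with axes passing through the vertex fixed by $A$}. For large $n$, a dimension count gives a non-zero $\ell^2$-cocycle on this preimage that vanishes on $A$. Any of the above generators on which the cocycle is non-zero is a WPD element of $G$. Thus no groupoids are needed, the ascending case requires no separate treatment, and no loxodromic element has to be constructed afterwards.

The other ingredients are known, and we include their short proofs. The splitting (Lemma \ref{tree}) is due to Bieri and Strebel \cite{BS}. Lemma \ref{cocycle} and its proof are an elementary special case of the Peterson--Thom inequality for $q$-normal subgroups \cite[Theorem 5.6]{PT}. The idea of applying that inequality in subgroups of large finite index is also from \cite{PT}, where groupoids serve as a substitute for such subgroups. The preimages of $n\Z$ were used by Baumslag and Pride \cite{BP}, and by Osin in the first step above. The verification of the WPD condition from a segment of the axis with finite stabilizer is standard; compare \cite[Section 4]{MO}. Our contribution is the choice of generators that makes these ingredients sufficient.

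Apart from Bass--Serre theory, the proof uses only basic properties of von Neumann dimension and the characterization of acylindrical hyperbolicity by WPD elements. Both are also needed in the earlier proof. In Proposition \ref{direct}, which is optional, we show how to bypass the WPD characterization as well.

\section{Preliminaries}

Let $K$ be a countable group, acting on $\ell^2(K)$ by left translations. A \emph{cocycle} is a map $c\colon K\to \ell^2(K)$ such that
$$
c(gh)=c(g)+g\,c(h)\qquad \text{for all } g,h\in K.
$$
The zero set of a cocycle is a subgroup of $K$. The group von Neumann algebra of $K$ acts on $\ell^2(K)$ from the right, so the space $Z^1(K)$ of all cocycles is a module over this algebra. Such modules have a \emph{von Neumann dimension} $\dim_K$, which does not increase on passing to submodules or quotients and satisfies $\dim_K\ell^2(K)^d=d$. The number $\bt(K)$ is the dimension of the quotient $H^1(K,\ell^2(K))$ of $Z^1(K)$; see \cite{L} and \cite[Section 2]{PT}. In particular,
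\begin{equation}\label{dim}
\dim_K Z^1(K)\ge \bt(K).
\end{equation}
If $K$ has finite index in a group $G$, then by \cite[Theorem 6.54]{L}
\begin{equation}\label{index}
\bt(K)=[G:K]\,\bt(G).
\end{equation}
Since $\bt$ vanishes for cyclic groups, it vanishes for all virtually cyclic groups.

Now let a group $G$ act by isometries on a hyperbolic space $X$, and fix $x\in X$. An element $g\in G$ is \emph{loxodromic} if $k\mapsto g^kx$ is a quasi-isometric embedding of $\Z$. It is a \emph{WPD element} \cite{BF} if for each $r>0$ there is $M\in\mathbb N$ such that only finitely many elements of $G$ move both $x$ and $g^Mx$ by at most $r$. Neither notion depends on $x$. We use the following equivalent form of the definition of acylindrical hyperbolicity.

\begin{thm}[{\cite[Theorem 1.2]{Osi16}}]\label{WPD}
A group is acylindrically hyperbolic if and only if it is not virtually cyclic and contains a loxodromic WPD element for some action on a hyperbolic space.
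\end{thm}

In a simplicial tree, $\d$ denotes the path metric and $[x,y]$ the segment from $x$ to $y$. Every path from $x$ to $y$ contains $[x,y]$, so for any four vertices we have
\begin{equation}\label{quad}
[x,y]\subseteq [x,x']\cup[x',y']\cup[y',y].
\end{equation}

\section{Proofs}

\begin{lem}[Bieri--Strebel]\label{tree}
Let $G$ be finitely presented, let $\e\colon G\to\Z$ be a homomorphism, and let $t\in G$ satisfy $\e(t)=1$. Then $G$ acts on a tree $T$ with a vertex $v$ such that:
\begin{enumerate}
\item[(a)] the stabilizer $A$ of $v$ is finitely generated, $\e(A)=0$, and $G=\langle A,t\rangle$;
\item[(b)] $\d(v,tv)=1$, and $\d(v,gv)\ge|\e(g)|$ for all $g\in G$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a finite presentation of $G$ on generators $t,a_1,\dots,a_k$ with $\e(a_i)=0$. Each relator has exponent sum zero in $t$. After conjugating the relators by a power of $t$, we may therefore assume that they are freely equal to words in the $a_{ij}=t^ja_it^{-j}$ with $0\le j\le m$, for some $m$. Let $A\le G$ be generated by these $a_{ij}$, and let $C\le A$ be generated by those with $j<m$. Since $tCt^{-1}\le A$, we can form the HNN-extension
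$$
G^*=\langle A,s\mid scs^{-1}=\theta(c),\ c\in C\rangle,\qquad\text{where } \theta(c)=tct^{-1}.
$$
In $G^*$ we have $s^ja_is^{-j}=a_{ij}$ for $0\le j\le m$. Hence $s,a_1,\dots,a_k$ generate $G^*$ and satisfy the relators of $G$. So the homomorphism $G^*\to G$ that is the identity on $A$ and sends $s$ to $t$ has an inverse.

Let $T$ be the Bass--Serre tree of this splitting \cite{Ser}. Its vertex set is $G/A$, and its edges join $gA$ to $gtA$ for $g\in G$. Take $v$ to be the coset $A$. Then (a) is clear, and (b) holds because the function $gA\mapsto\e(g)$ changes by $\pm1$ along each edge.
\end{proof}

\begin{lem}[cf.\ {\cite[Theorem 5.6]{PT}}]\label{cocycle}
Let $A=\langle b_1,\dots,b_d\rangle$ be a subgroup of a countable group $K$ with $\bt(K)>d$. Then every generating set $S$ of $K$ contains an element $g$ such that $A\cap gAg^{-1}$ is finite.
\end{lem}

\begin{proof}
By (\ref{dim}), the module homomorphism
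$$
Z^1(K)\to\ell^2(K)^d,\qquad c\mapsto (c(b_1),\dots,c(b_d)),
$$
is not injective. So some non-zero cocycle $c$ vanishes on $A$. As $S$ generates $K$, there is $g\in S$ with $c(g)\ne0$. If $a\in A\cap gAg^{-1}$, then $ag=gb$ for some $b\in A$, and
$$
a\,c(g)=c(ag)=c(gb)=c(g).
$$
A non-zero square-summable function on $K$ cannot be invariant under an infinite subgroup. Hence $A\cap gAg^{-1}$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\e\colon G\to\Z$ be an epimorphism, and take $t,T,v,A$ as in Lemma \ref{tree}. Suppose that $A$ is generated by $d$ elements. Choose $n\ge2$ with $n\bt(G)>d$ and put
$$
K=\e^{-1}(n\Z),\qquad S=\{t^iat^{n-i}\mid a\in A,\ 0\le i<n\}\subseteq K.
$$
The subgroup $\langle S\rangle$ contains $t^n$. Hence it contains $t^iAt^{-i}$ for $0\le i<n$, and so for all $i\in\Z$. These conjugates generate $\ker\e$, so $\langle S\rangle=K$. By (\ref{index}) we have $\bt(K)>d$, and Lemma \ref{cocycle} gives $g=t^iat^{n-i}\in S$ such that $A\cap gAg^{-1}$ is finite. In other words, only finitely many elements of $G$ fix both $v$ and $gv$.

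\smallskip
\emph{The element $g$ is loxodromic.} Since $av=v$ and $\d(v,tv)=1$, we have $\d(v,gv)\le n$. Thus for every $k\ge1$,
$$
kn=\e(g^k)\le \d(v,g^kv)\le k\,\d(v,gv)\le kn.
$$
So the vertices $g^kv$, $k\in\Z$, lie in order along a line in $T$, at intervals of length $n$.

\smallskip
\emph{The element $g$ is WPD.} Given $r>0$, take an integer $k>r$ and put
$$
p=g^kv,\qquad q=g^{k+1}v,\qquad w=g^{2k+1}v.
$$
Suppose that $h\in G$ moves both $v$ and $w$ by at most $r$. The vertices $hp$ and $hq$ lie on
$$
[hv,hw]\subseteq[hv,v]\cup[v,w]\cup[w,hw]
$$
and are at distance more than $r$ from $hv$ and $hw$. So they lie on $[v,w]$, which leaves finitely many possibilities for the pair $(hp,hq)$. The stabilizer of the pair $(p,q)=g^k(v,gv)$ is finite. Hence there are finitely many possibilities for $h$.

\smallskip
Finally, $G$ is not virtually cyclic because $\bt(G)>0$. By Theorem \ref{WPD}, it is acylindrically hyperbolic.
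\end{proof}

\begin{proof}[Proof of Corollary \ref{def}]
We argue as in \cite{Osi15}. A group $G$ with $k$ generators and $l\le k-2$ relators has infinite abelianization, and the standard estimate $\bt(G)\ge k-l-1$ (see \cite{L}) gives $\bt(G)\ge 1$. So Theorem \ref{main} applies.
\end{proof}

We close by describing an acylindrical action of $G$ explicitly, for the reader who prefers not to rely on Theorem \ref{WPD}. An action is \emph{acylindrical} if for each $r>0$ there are $R$ and $N$ such that, whenever two points are at distance at least $R$, at most $N$ group elements move both of them by at most $r$. The construction is a coning-off of a familiar kind (compare \cite{Gen}); far more general constructions of acylindrical actions can be found in \cite{Bal,BBFS}.

Keep the notation of the proof of Theorem \ref{main}, and call the $G$-translates of $[v,gv]$ \emph{blocks}. Blocks have length $n\ge2$, and their setwise stabilizers have the same finite order $m_0$. Let $Y$ be the graph on the vertex set of $T$ in which distinct vertices $x,y$ are adjacent when $[x,y]$ contains no block. Then $G$ acts on $Y$, and $Y$ is connected because it contains $T$. We write $\rho$ for the path metric of $Y$, while $[x,y]$ still denotes a segment of $T$.

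\begin{prop}\label{direct}
The graph $Y$ is hyperbolic, and $G$ acts on it acylindrically with unbounded orbits.
\end{prop}

\begin{proof}
We first check two properties of vertices $x,y$:
\begin{enumerate}
\item[(i)] $\rho(x,z)\le\rho(x,y)$ for every vertex $z\in[x,y]$;
\item[(ii)] $[x,y]$ contains at most $n\rho(x,y)$ blocks.
\end{enumerate}
The nearest point projection $\pi$ of $T$ onto a segment does not increase $\rho$, since $[\pi p,\pi q]\subseteq[p,q]$ whenever $\pi p\ne\pi q$. Projecting onto $[x,z]$ gives (i). Projecting onto $[x,y]$ gives a $Y$-geodesic from $x$ to $y$ with all its vertices in $[x,y]$. No edge of $Y$ jumps over a block, so each block in $[x,y]$ has in its interior one of the $\rho(x,y)$ vertices of this geodesic other than $x$. A vertex is interior to fewer than $n$ blocks of $[x,y]$, and (ii) follows.

\smallskip
\emph{Unbounded orbits.} By (ii), $\rho(v,g^kv)\ge k/n$ for all $k\ge1$.

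\smallskip
\emph{Hyperbolicity.} Let $x=x_0,\dots,x_l=y$ be a $Y$-geodesic. The segments $I_j=[x_j,x_{j+1}]$ cover $[x,y]$, and the vertex set of each has $\rho$-diameter $1$. So each vertex of $[x,y]$ is within $\rho$-distance $1$ of some $x_j$. Conversely, let $0<i<l$ and let $z$ be the projection of $x_i$ onto $[x,y]$. Then $z\in[x,x_i]\cap[x_i,y]$, so $z\in I_j\cap I_{j'}$ for some $j<i\le j'$. This gives $j'+1-j=\rho(x_j,x_{j'+1})\le2$, whence $j'=i$ and $\rho(x_i,z)\le1$. Since triangles in $T$ are tripods, it follows that in a geodesic triangle of $Y$ with corners at vertices, each vertex of one side is within distance $2$ of the union of the other two sides.

\smallskip
\emph{Acylindricity.} It suffices to consider integers $r\ge 1$ and vertices $x,y$. Suppose that $\rho(x,y)\ge2r+4$. Along $[x,y]$, the function $\rho(x,\cdot)$ is non-decreasing by (i) and has increments at most $1$. Choose vertices $p,q\in[x,y]$ at which it equals $r+1$ and $r+3$. They are not adjacent in $Y$, so $[p,q]$ contains a block $\tau$. All vertices of $\tau$ are at $\rho$-distance more than $r$ from $x$ and $y$.

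Let $h\in G$ satisfy $\rho(x,hx)\le r$ and $\rho(y,hy)\le r$. By (i), $\tau$ is disjoint from $[x,hx]$ and $[y,hy]$, so $\tau\subseteq[hx,hy]$ by (\ref{quad}). Thus $h^{-1}\tau$ is a block in the initial part of $[x,y]$ on which $\rho(x,\cdot)\le2r+3$. By (ii), there are at most $n(2r+3)$ such blocks. Hence there are at most $n(2r+3)m_0$ such elements $h$.
\end{proof}

Osin \cite{Osi15} asked for a purely group theoretic proof of Corollary \ref{def}. The argument above does not provide one, as it still uses von Neumann dimension to find the cocycle in Lemma \ref{cocycle}.

\end{document}
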